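\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\vSs}{\mathscr{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vc}{\vec{c}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\rpo}[1]{#1^{\perp_0}}
\newcommand{\lpo}[1]{{}^{\perp_0}#1}
\newcommand{\rpe}[1]{#1^{\perp_1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
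\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\filt}{filt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\D}{D}

\newtheorem*{theorem-1}{Theorem~1}
\newtheorem*{theorem-2}{Theorem~2}
\newtheorem*{theorem-3}{Theorem~3}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{numb}[proposition]{\!\!}
\newtheorem*{definit}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Tilting sheaves determine wild weighted projective lines]
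{Tilting sheaves determine\\ wild weighted projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weighted projective line, large tilting sheaf, torsion class, brick,
five subspace problem, reconstruction theorem}

\begin{abstract}
Let $\XX$ be a weighted projective line over an algebraically closed field $k$
of characteristic zero. The tilting classes in $\Qcoh\XX$ form a poset under
inclusion. We show that for $\XX$ of wild type this abstract poset determines
$\XX$: it knows the field $k$, the weights, and the position of the weighted
points. The field is allowed to be countable. For $\XX$ domestic or tubular the
poset knows only the weights and the cardinality of $k$. The main step is a
rigidity theorem for the five subspace problem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In tame situations, large tilting objects are classified by combinatorial data.
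Over the Kronecker algebra the infinite dimensional tilting modules correspond
to the subsets of the projective line, and over an arbitrary tame hereditary
algebra one has to add a choice of branches in the exceptional tubes~\cite{AS}.
The projective line enters these results only as a set. Neither its geometry
nor the arithmetic of the ground field leaves a trace.

Angeleri H\"ugel and Kussin~\cite{AK} carried this theory over to quasicoherent
sheaves on weighted curves, among them the weighted projective lines of Geigle
and Lenzing~\cite{GL87}. Such a line $\XX$ over an algebraically closed field
$k$ is given by distinct points $\lambda_1,\dots,\lambda_t\in\PP^1(k)$ with
weights $p_1,\dots,p_t\geq2$. It is \emph{domestic}, \emph{tubular} or
\emph{wild} according as $\sum(1-1/p_i)$ is smaller than, equal to, or greater
than~$2$.

\begin{definit}
A sheaf $T\in\Qcoh\XX$ is \emph{tilting} if the class $\Gen(T)$ of sheaves
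generated by $T$ equals $\rpe{T}=\{F\mid\Ext^1(T,F)=0\}$. We write $\Tilt\XX$
for the set of all these \emph{tilting classes} $\Gen(T)$, ordered by
inclusion.
\end{definit}

In~\cite{AK} the large tilting sheaves over a domestic line are classified by a
branch sheaf and a set of points. Over a tubular line there is one further
invariant, a real slope. For wild lines the torsionfree tilting sheaves are
left open. One would like to know whether they too are governed by combinatorial
data, however complicated, and if not, what else they depend on.

In this paper we answer this question in characteristic zero, by determining
exactly which information the poset $\Tilt\XX$ carries. For the tame types the
answer is what the results of~\cite{AK} suggest.

\begin{theorem-1}{\rm[Theorem~\ref{thm:tame}]}
Let $\XX$ and $\XX'$ be weighted projective lines over algebraically closed
fields $k$ and $k'$, with $\XX$ domestic or tubular. Then
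$\Tilt\XX\simeq\Tilt\XX'$ if and only if $\XX$ and $\XX'$ have the same weights
and $|k|=|k'|$.
\end{theorem-1}

Thus the poset does not see the parameter of a line of type $(2,2,2,2)$, nor
even the characteristic. In the wild case it sees everything. Let us call $\XX$
and $\XX'$ \emph{conjugate} if, for a suitable numbering of the weighted points
and suitable coordinates on the two lines, there is a field isomorphism
$s\colon k\ra k'$ with $s(\lambda_i)=\lambda'_i$ and $p_i=p'_i$ for all $i$.

\begin{theorem-2}{\rm[Theorem~\ref{thm:wild}]}
Let $\XX$ and $\XX'$ be weighted projective lines over algebraically closed
fields $k$ and $k'$. Assume that $\XX$ is wild and that $k$ has characteristic
zero. The following statements are equivalent.
\begin{enumerate}
\item The posets $\Tilt\XX$ and $\Tilt\XX'$ are isomorphic.
\item The abelian categories $\coh\XX$ and $\coh\XX'$ are equivalent.
\item $\XX$ and $\XX'$ are conjugate.
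\end{enumerate}
\end{theorem-2}

No compatibility with ranks, twists or any linear structure is assumed in~(1).
So in the wild case no description of $\Tilt\XX$ in terms of the weights and
the set of points can exist. For instance, the lines of type $(2,2,2,2)$ over
$\overline{\QQ}$ all have the same poset, whereas those of type $(2,2,2,3)$ give
infinitely many different ones (Example~\ref{ex}).

It is well known that $\XX$ can be recovered from the category $\coh\XX$,
see~\cite{CK}. The difficulty in Theorem~2 is that a poset comes with no
morphisms and no scalars. What one does recover from $\Tilt\XX$ is the set of
\emph{bricks} (sheaves with endomorphism ring $k$), together with the relation
$\Hom(A,B)\neq0$. For torsion classes in length categories this goes back
to~\cite{BCZ,DIRRT}, see also~\cite{En}, and we adapt those arguments in
Section~\ref{sec:bricks}. The following result shows that this relation can
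encode a field. A \emph{system of $n$ subspaces} is a finite dimensional vector
space with an ordered $n$-tuple of subspaces.

\begin{theorem-3}{\rm[Theorem~\ref{thm:subspace}]}
Let $n\geq5$, and let $k$, $k'$ be algebraically closed fields, with $k$ of
characteristic zero. Let $\varphi$ be a bijection between the bricks among the
systems of $n$ subspaces over $k$ and over $k'$. Assume that $\varphi$ fixes the
one-dimensional systems, and that $\Hom(A,B)=0$ if and only if
$\Hom(\varphi A,\varphi B)=0$. Then $\varphi$ induces a field isomorphism
$k\ra k'$.
\end{theorem-3}

We have no control over the dimension of $\varphi A$, and the proof is designed
not to need any. Four subspaces in general position define a cross-ratio
operator, familiar from the work of Gelfand and Ponomarev~\cite{GP}, and its
eigenvalues are detected by non-zero morphisms. With a fifth subspace one
obtains three such operators, one of which is the product of the other two.
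Comparing determinants, we recover the multiplication of $k$ and the map
$x\mapsto1-x$ up to roots of unity. From there the field is obtained with the
fundamental theorem of projective geometry, a technique we take from Bogomolov
and Tschinkel~\cite{BT}, see also~\cite[Sec.~4]{CP}. Multiplicative information
on $\lambda$ and $1-\lambda$ was used to recover cross-ratios by
Nakamura~\cite{Na}, in his work on fundamental groups of punctured lines, and
Theorem~2 may be seen as an analogue of his result.

To apply Theorem~3, we exhibit a five subspace problem inside $\coh\XX$ for
every wild $\XX$ (Section~\ref{sec:stars}). For three or four weights it comes
from the permutation representations of the polyhedral groups. In
Section~\ref{sec:wild} we locate the cross-ratios of the weighted points inside
these subspace problems.

We do not give a list of the tilting sheaves over a wild line. We also leave
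open the analogues of Theorem~2 in positive characteristic, in positive genus,
and for the noncommutative curves of~\cite{AK}.

\section{Weighted projective lines and their tilting classes}
\label{sec:prelim}

\emph{All ground fields in this paper are algebraically closed. In this section
$\XX$ is an arbitrary weighted projective line over $k$, and $\Hh=\coh\XX$.}

\subsection*{Coherent sheaves}
We recall some standard facts from~\cite{GL87}, see also~\cite{CK}
and~\cite[Sec.~2]{AK}. Let $\LL$ be the abelian group with generators
$\vc,\vx_1,\dots,\vx_t$ and relations $p_i\vx_i=\vc$. It acts on $\Hh$ by
twists, and the line bundles are the sheaves $\Oo(\vy)$ with $\vy\in\LL$. We
write $\D=\Hom_k(-,k)$. An indecomposable sheaf $E$ is \emph{exceptional} if
$\Ext^1(E,E)=0$.

\begin{enumerate}
\item[(W1)] The category $\Hh$ is noetherian and hereditary, with finite
dimensional Hom- and Ext-spaces. There is a twist $\tau$ such that for
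$E\in\Hh$ and $F\in\Qcoh\XX$
\[
\D\Ext^1(E,F)=\Hom(F,\tau E),\qquad \Ext^1(F,E)=\D\Hom(\tau^-E,F).
\]
\item[(W2)] Each coherent sheaf is a direct sum of a vector bundle and a sheaf
of finite length. Each vector bundle is filtered by line bundles, and line
bundles are exceptional. For line bundles $L$, $L'$ and $n\gg0$, the sheaf
$L(-n\vc)$ embeds in $L'$, and $\Hom(L',L(-n\vc))=0$.
\item[(W3)] The sheaves of finite length concentrated in a point $\lambda$ form
a tube. Its rank $p(\lambda)$ is $p_i$ for $\lambda=\lambda_i$, and is $1$ for
the remaining, \emph{ordinary}, points. If $N$ is a vector bundle, then
$\Ext^1(N,-)$ vanishes on the tubes, and $\rk N=\sum_S\dim\Hom(N,S)$, where $S$
runs through the simple sheaves in any one tube.
\item[(W4)] Let $L$ be a line bundle. Then $L(\vx_i)/L$ is the only simple sheaf
$S$ at $\lambda_i$ with $\Ext^1(S,L)\neq0$. Further, $\Hom(L,L(\vc))$ is the
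space of linear forms on $\PP^1$. The cokernel of a non-zero form vanishing at
$\lambda$ is indecomposable of length $p(\lambda)$ and concentrated in
$\lambda$. Each such indecomposable occurs for some $L$, and is fixed by the
twist with $\vc$.
\end{enumerate}

\subsection*{Tilting classes and torsion classes}
For $\Xx\subseteq\Hh$ we put
\[
\rpo{\Xx}=\{E\in\Hh\mid\Hom(\Xx,E)=0\},\qquad
\lpo{\Xx}=\{E\in\Hh\mid\Hom(E,\Xx)=0\},
\]
while $\rpe{\Xx}$ is formed in $\Qcoh\XX$. A \emph{torsion class} is a class
$\Tt\subseteq\Hh$ containing $0$ and closed under quotients and extensions.
Since $\Hh$ is noetherian, each $E\in\Hh$ has a largest subsheaf in $\Tt$, and
the quotient lies in $\rpo{\Tt}$. Hence $\Tt=\lpo{(\rpo{\Tt})}$. The smallest
torsion class containing $\Xx$ is denoted by $\sT(\Xx)$.

A class $\vSs\subseteq\Hh$ is \emph{resolving} if it is closed under subobjects
and extensions and generates $\Qcoh\XX$. By (W2), the last condition may be
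replaced by the requirement that $\vSs$ contain a non-zero vector bundle. A
tilting class has \emph{finite type} if it equals $\rpe{\Xx}$ for some
$\Xx\subseteq\Hh$.

\begin{theorem}[{\cite[Prop.~2.7, Thm.~4.14, Cor.~4.17]{AK}}]\label{thm:AK}\
\begin{enumerate}
\item If $T$ is a tilting sheaf and $\Ext^1(T_0,T)=0$ for some tilting bundle
$T_0\in\Hh$, then $\Gen(T)$ has finite type.
\item The map $\vSs\mapsto\rpe{\vSs}$ is an anti-isomorphism from the poset of
resolving classes to the poset of tilting classes of finite type.
\end{enumerate}
\end{theorem}

Let $\sP(\XX)$ be the poset of those torsion classes $\Tt$ for which
$\rpo{\Tt}$ contains a non-zero vector bundle. It is closed under passing to
smaller torsion classes, and by (W2) it contains $\sT(E)$ for each $E\in\Hh$.

\begin{proposition}\label{prop:poset}
The map $\Tt\mapsto\rpe{(\rpo{\Tt})}$ is an isomorphism
$\sP(\XX)\simeq\Tilt\XX$.
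\end{proposition}

\begin{proof}
By Theorem~\ref{thm:AK}(2) it is enough to prove the following two claims.

\emph{Each tilting class has finite type.} Let $T$ be tilting, and suppose that
$\Hom(T,L)\neq0$ for all line bundles $L$. Taking images, we find line bundles
of arbitrarily small degree in $\Gen(T)$. As $\LL/\ZZ\vc$ is finite, there is a
line bundle $L$ with $L(n\vc)\in\Gen(T)$ for arbitrarily small $n\in\ZZ$. Now
$L(n\vc+\vc)$ is an extension of an ordinary simple sheaf by $L(n\vc)$, and this
simple sheaf is a quotient of $L(n\vc)$. So $L(n\vc)\in\Gen(T)=\rpe{T}$ for all
$n$, and $\Hom(\tau^-L(n\vc),T)=0$ for all $n$ by (W1). By (W2) all coherent
subsheaves of $T$ have finite length. Then $\Hom(T,L)=0$, a contradiction.

Hence $\Hom(T,L)=0$ for some line bundle $L$. Let $T_{\rm can}$ be the canonical
tilting bundle~\cite{GL87}, which is a sum of line bundles. For $n\gg0$ we get
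$\Hom(T,\tau T_{\rm can}(-n\vc))=0$, that is, $\Ext^1(T_{\rm can}(-n\vc),T)=0$.
Now Theorem~\ref{thm:AK}(1) applies.

\emph{Each resolving class $\vSs$ equals $\rpo{(\lpo{\vSs})}$.} Let
$E\in\rpo{(\lpo{\vSs})}$. Each non-zero subsheaf of $E$ has a non-zero quotient
in $\vSs$. We obtain a chain $E=E_0\supsetneq E_1\supsetneq\cdots$ with all
$E_m/E_n\in\vSs$, which either reaches $0$ or is infinite. In the first case
$E\in\vSs$. This covers all $E$ of finite length.

In the second case, fix $m$ with $\rk E_m$ minimal. The sheaves $E_m/E_n$ have
finite but unbounded length. We claim that $\vSs$ contains an indecomposable
$U$ of length $p(\lambda)$ concentrated in some point $\lambda$. Otherwise each
indecomposable summand of $E_m/E_n$ is concentrated in some $\lambda_i$ and has
length less than $p_i$. The number of summands is at most
$\sum_S\dim\Hom(E_m,S)$, where $S$ runs through the simple sheaves at the
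weighted points. This bounds the length, which proves the claim. By (W4) there
is a line bundle $L$ with exact sequences
$0\ra L(n\vc)\ra L(n\vc+\vc)\ra U\ra0$ for all $n\in\ZZ$. We have
$L(n\vc)\in\vSs$ for $n\ll0$, and therefore for all $n$. By (W2) the class
$\vSs$ contains all vector bundles. It also contains the finite length part of
$E$, so $E\in\vSs$.
\end{proof}

\section{Bricks}\label{sec:bricks}

\emph{In this section $\XX$ and $\XX'$ are weighted projective lines over $k$
and $k'$.} A \emph{brick} is an object whose endomorphism ring is the ground
field. We identify isomorphic bricks. A \emph{semibrick} is a set of bricks
with no non-zero morphisms between distinct members.

\begin{definition}
A \emph{brick correspondence} between two categories is a bijection $\varphi$
between their sets of bricks such that, for all bricks $A$ and $B$,
\[
\Hom(A,B)=0\iff\Hom(\varphi A,\varphi B)=0.
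\]
\end{definition}

\subsection*{From tilting classes to bricks}
The next two statements adapt arguments from~\cite{BCZ,DIRRT,En} to the
noetherian category $\Hh$.

\begin{lemma}\label{lem:bricks}
For each non-zero $E\in\Hh$ there is a brick which is both a subsheaf and a
quotient of $E$. Each object of a torsion class $\Tt$ has a finite filtration by
bricks in $\Tt$.
\end{lemma}

\begin{proof}
Among the non-zero sheaves which are both a subsheaf and a quotient of $E$,
choose $B$ with $\dim\End(B)$ minimal. Suppose that $f\in\End(B)$ is neither
zero nor invertible, and factor it as $f=\iota\pi$ through its image $B'$. Then
$g\mapsto\iota g\pi$ embeds $\End(B')$ in $\End(B)$ and misses the identity,
contrary to the choice of $B$. So $B$ is a brick. The second assertion follows
by noetherian induction.
\end{proof}

\begin{proposition}\label{prop:corr}
The posets $\Tilt\XX$ and $\Tilt\XX'$ are isomorphic if and only if there is a
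brick correspondence between $\coh\XX$ and $\coh\XX'$ which maps the simple
sheaves onto the simple sheaves. More precisely, an isomorphism
$\Phi\colon\sP(\XX)\ra\sP(\XX')$ yields such a correspondence by the rule
$\Phi(\sT(B))=\sT(\varphi B)$.
\end{proposition}

\begin{proof}
Let $B$ be a brick. Consider the sheaves $E$ for which all non-zero morphisms
$E\ra B$ are surjective. They form a torsion class containing $B$, and hence
containing $\sT(B)$. It follows that $\sT(B)$ determines $B$, and that
$\sT(B)_*=\sT(B)\cap\lpo{B}$ is the largest torsion class properly contained in
$\sT(B)$. Conversely, if $\Tt$ has a largest proper torsion subclass, then by
Lemma~\ref{lem:bricks} some brick $B\in\Tt$ lies outside it, and $\Tt=\sT(B)$.
So the classes $\sT(B)$ are characterized in terms of the order of $\sP(\XX)$.
The atoms of $\sP(\XX)$ are the $\sT(S)$ with $S$ simple, since each non-zero
sheaf has a simple quotient.

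Next we claim that for bricks $A$ and $B$ we have $\Hom(A,B)=0$ if and only if
some $\Tt\in\sP(\XX)$ contains $\sT(A)$ and $\sT(B)_*$, but not $\sT(B)$. If
$\Hom(A,B)=0$, take $\Tt=\sT(A\oplus B)\cap\lpo{B}$. If $f\colon A\ra B$ is
non-zero, then $\im f\in\sT(A)$ and $B/\im f\in\sT(B)_*$, so no such $\Tt$
exists. Thus $\Phi$ induces a correspondence $\varphi$ as stated.

Conversely, let $\varphi$ be given. By Lemma~\ref{lem:bricks}, inclusions of
torsion classes can be tested on bricks, and the torsion classes are exactly
the classes $\lpo{\Xx}$ with $\Xx$ a set of bricks. Hence $\varphi$ induces an
isomorphism between the posets of all torsion classes. A brick is a vector
bundle if and only if it maps non-trivially to more than one simple sheaf, so
$\varphi$ and $\varphi^{-1}$ preserve vector bundles. Finally, $\Tt$ lies in
$\sP(\XX)$ if and only if $\rpo{\Tt}$ contains a brick which is a vector bundle.
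So $\sP(\XX)\simeq\sP(\XX')$, and we apply Proposition~\ref{prop:poset}.
\end{proof}

\subsection*{Extensions}
For a semibrick $\Xx$ let $\filt(\Xx)$ be the category of sheaves having a
finite filtration with factors in $\Xx$. It is an exact abelian subcategory of
$\Hh$, closed under extensions, and its simple objects are the members of
$\Xx$, see~\cite[1.2]{Ri}.

\begin{lemma}\label{lem:filt}
A brick $M$ lies in $\filt(\Xx)$ if and only if, for each brick $N$,
\[
\Hom(\Xx,N)=0\Rightarrow\Hom(M,N)=0
\quad\text{and}\quad
\Hom(N,\Xx)=0\Rightarrow\Hom(N,M)=0.
\]
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Let $\Ww$ be the class of sheaves in
$\sT(\Xx)$ having no non-zero subsheaf in $\sT(\Xx)\cap\lpo{\Xx}$. By
Lemma~\ref{lem:bricks} the conditions imply $M\in\Ww$. We show
$\Ww\subseteq\filt(\Xx)$.

Let $0\neq M\in\Ww$. There is a non-zero morphism $B\ra M$ with $B\in\Xx$. It
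is injective, because proper quotients of $B$ lie in $\sT(\Xx)\cap\lpo{\Xx}$.
By noetherian induction it suffices to show $M/B\in\Ww$. Suppose that
$0\neq N'/B\subseteq M/B$ lies in $\sT(\Xx)\cap\lpo{\Xx}$. Then
$N'\in\sT(\Xx)$, so there is a non-zero morphism from $N'$ to a member of
$\Xx$. Its restriction to $B$ is non-zero, hence invertible. So $N'/B$ is a
direct summand of $N'\subseteq M$, a contradiction.
\end{proof}

We call a semibrick $\{A,B\}$ an \emph{edge} if $A$ and $B$ are exceptional and
\[
\dim\Ext^1(A,B)+\dim\Ext^1(B,A)=1.
\]

\begin{lemma}\label{lem:edge}
Let $\{A,B\}$ be a semibrick with two elements.
\begin{enumerate}
\item $\Ext^1(A,B)\neq0$ if and only if there is a brick $M\neq B$ in
$\filt(A,B)$ with $\Hom(B,M)\neq0$.
\item $\{A,B\}$ is an edge if and only if $\filt(A,B)$ contains exactly three
bricks.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the length category $\filt(A,B)$. An object whose socle is simple and
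occurs only once as a composition factor is a brick.

(1) The middle term of a non-split sequence $0\ra B\ra M\ra A\ra0$ is a brick as
required. If $\Ext^1(A,B)=0$, then each object with composition factor $B$ has
$B$ as a quotient. A brick containing $B$ then equals $B$.

(2) For an edge, $\filt(A,B)$ is the category of representations of a quiver of
type $\mathbb{A}_2$, which has three bricks. Conversely, assume that there are
exactly three bricks. By (1) we may assume $\Ext^1(A,B)\neq0$. Non-proportional
extension classes, or classes in opposite directions, have non-isomorphic
middle terms. Hence $\dim\Ext^1(A,B)=1$ and $\Ext^1(B,A)=0$. Let $M$ be the
third brick. Suppose that $\Ext^1(A,A)\neq0$. Since $\Hh$ is hereditary, a
non-zero class lifts to $\Ext^1(A,M)$. The middle term of the lift has socle $B$
and composition factors $B,A,A$, so it is a fourth brick. Thus $A$ is
exceptional, and dually so is $B$.
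\end{proof}

By these two lemmas, a brick correspondence $\varphi$ maps the bricks of
$\filt(\Xx)$ onto those of $\filt(\varphi\Xx)$. It preserves edges, and it
preserves vanishing and non-vanishing of $\Ext^1$ between distinct members of a
semibrick.

\begin{proposition}\label{prop:lines}
Let $\varphi$ be a brick correspondence as in Proposition~\ref{prop:corr}.
\begin{enumerate}
\item $\XX$ and $\XX'$ have the same weights. After renumbering, $\varphi$ maps
the simple sheaves at $\lambda_i$ onto those at $\lambda'_i$, and it commutes
with $\tau$ on them.
\item If $t\geq1$, then $\varphi$ maps the line bundles onto the line bundles,
and $\varphi(L(\vy))=(\varphi L)(\vy)$ for each line bundle $L$ and each
$\vy\in\LL$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Distinct simple sheaves $S$, $S'$ satisfy $\Ext^1(S,S')\neq0$ if and only if
$S'=\tau S$.

(2) We have seen that $\varphi L$ is a vector bundle. Let $S=L(\vx_i)/L$. The
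only simple quotient of $L$ at $\lambda_i$ is $\tau S$, and $\{L,S\}$ is an edge
with third brick $L(\vx_i)$. Hence the only simple quotient of $\varphi L$ at
$\lambda'_i$ is $\tau\varphi S$, and $\{\varphi L,\varphi S\}$ is an edge.
By (W3),
\[
\rk\varphi L=\dim\Hom(\varphi L,\tau\varphi S)
=\dim\Ext^1(\varphi S,\varphi L)=1.
\]
The same applies to $\varphi^{-1}$. Comparing third bricks we obtain
$\varphi(L(\vx_i))=(\varphi L)(\vx_i)$, and the $\vx_i$ generate $\LL$.
\end{proof}

\section{Systems of subspaces}\label{sec:subspaces}

\emph{In this section let $n\geq5$.} Let $\Sub_n(k)$ be the category of systems
$V=(V;V_1,\dots,V_n)$, where $V$ is a finite dimensional $k$-vector space and
the $V_r$ are subspaces. A morphism $V\ra W$ is a linear map sending each $V_r$
into $W_r$.

For $I\subseteq\{1,\dots,n\}$ let $K_I$ be the system with $V=k$, where $V_r=k$
for $r\in I$ and $V_r=0$ otherwise. Then
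\begin{equation}\label{eq:KI}
\Hom(K_I,V)=\bigcap_{r\in I}V_r,\qquad
\Hom(V,K_I)=\D\Bigl(V\Big/\sum_{r\notin I}V_r\Bigr).
\end{equation}

\subsection*{Cross-ratios}
We normalize the cross-ratio by
\[
[a,b;c,d]=\frac{(c-a)(d-b)}{(c-b)(d-a)},\qquad\text{so that}\quad
[0,\infty;x,1]=x.
\]
Let $i,j,l,m$ be distinct indices. We call $V$ \emph{admissible} for $ijlm$ if
$V=V_i\oplus V_j$, and each of $V_l$, $V_m$ is a complement of both $V_i$ and
$V_j$. Then $V_l$ and $V_m$ are the graphs of isomorphisms
$u_l,u_m\colon V_i\ra V_j$, and we put
\[
C_{ijlm}(V)=u_m^{-1}u_l\in\Aut(V_i).
\]
Consider the admissible systems whose other $n-4$ subspaces are zero. They form
a category equivalent to that of vector spaces with an automorphism. So the
bricks among them are the two-dimensional systems $R_{ijlm}(x)$ with
$C_{ijlm}=x\in k^\times$. For each admissible $V$ we have
\begin{equation}\label{eq:eigen}
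\Hom(R_{ijlm}(x),V)\simeq\Ker\bigl(C_{ijlm}(V)-x\bigr).
\end{equation}
For $x\neq1$ the system $R_{ijlm}(x)$ consists of four distinct lines with
cross-ratio $x$. The symmetries of the cross-ratio give
\begin{equation}\label{eq:sym}
R_{ijlm}(x)\simeq R_{lmij}(x)\simeq R_{mjli}(1-x)\qquad(x\neq0,1).
\end{equation}

Now let $\varphi$ be a brick correspondence between $\Sub_n(k)$ and
$\Sub_n(k')$ with $\varphi K_I=K_I$ for all $I$. By~\eqref{eq:KI}, each of the
conditions $V_r=0$, $V_i\cap V_j=0$ and $V_i+V_j=V$ holds for a brick $V$ if and
only if it holds for $\varphi V$. Hence there are bijections
$\sigma_{ijlm}\colon k^\times\ra k'^\times$ such that
\[
\varphi R_{ijlm}(x)=R_{ijlm}(\sigma_{ijlm}(x)).
\]
They satisfy $\sigma_{ijlm}(1)=1$, since $x=1$ means $V_l\cap V_m\neq0$.

\subsection*{Recovering the field}
Let $\mu\subseteq k^\times$ and $\mu'\subseteq k'^\times$ be the groups of roots
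of unity, and let $F\subseteq k$ and $F'\subseteq k'$ be the subfields which
they generate. For $a,b\in k'^\times$ we write $a\equiv b$ if $a/b\in\mu'$.

\begin{theorem}\label{thm:subspace}
Let $k$ have characteristic zero, and let $\varphi$ be as above. There is a
unique field isomorphism $s\colon k\ra k'$ which agrees on $k\setminus F$ with
each of the maps $\sigma=\sigma_{ijlm}$. For all $x\in k\setminus\{0,1\}$ it
satisfies
\[
\sigma(x)\equiv s(x)\qquad\text{and}\qquad 1-\sigma(x)\equiv1-s(x).
\]
\end{theorem}

We first deal with the multiplication.

\begin{lemma}\label{lem:chi}
All the maps $\sigma=\sigma_{ijlm}$ induce one and the same map
$\chi\colon k^\times\ra k'^\times/\mu'$. It is a surjective homomorphism with
kernel $\mu$. For $x\neq0,1$, the element $1-\sigma(x)$ represents $\chi(1-x)$.
\end{lemma}

\begin{proof}
Let $i,j,l,m,r$ be distinct, and let $x,y\in k^\times$. Define a system $M$ on
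$k^2$ as follows: $M_i$ and $M_j$ are the first and second coordinate axes,
$M_l$, $M_m$, $M_r$ are the graphs of $xy$, $y$, $1$, and any further subspace is
zero. Then $M$ is a brick, and
\[
C_{ijlm}(M)=x,\qquad C_{ijmr}(M)=y,\qquad C_{ijlr}(M)=xy.
\]
The brick $V=\varphi M$ is admissible for these three quadruples.
By~\eqref{eq:eigen}, each of the three operators on $V_i$ has a single
eigenvalue, namely $\sigma_{ijlm}(x)$, $\sigma_{ijmr}(y)$ and
$\sigma_{ijlr}(xy)$, respectively. By definition,
\[
C_{ijlr}(V)=C_{ijmr}(V)\,C_{ijlm}(V).
\]
We take determinants. With $d=\dim V_i\geq1$ this gives
$\sigma_{ijlr}(xy)^d=\sigma_{ijmr}(y)^d\sigma_{ijlm}(x)^d$. So, whatever the
value of $d$,
\begin{equation}\label{eq:mult}
\sigma_{ijlr}(xy)\equiv\sigma_{ijlm}(x)\,\sigma_{ijmr}(y).
\end{equation}
Putting $y=1$ and $x=1$ in turn, we find
$\sigma_{ijlm}\equiv\sigma_{ijlr}\equiv\sigma_{ijmr}$. Thus modulo $\mu'$ we may
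change the third or the fourth index separately. At least three indices are
available for these places. So the induced map
$\chi_{ij}\colon k^\times\ra k'^\times/\mu'$ depends only on the ordered pair
$(i,j)$, and by~\eqref{eq:mult} it is a homomorphism. By~\eqref{eq:sym} we have
$\chi_{ij}=\chi_{lm}$ for disjoint pairs. Since $n\geq5$, any two ordered pairs
are joined by a chain in which consecutive pairs are disjoint. Hence all
$\chi_{ij}$ equal a single map $\chi$.

As $k'^\times/\mu'$ is torsionfree, $\chi$ factors through $k^\times/\mu$. The
same construction for $\varphi^{-1}$ yields an inverse of the induced map. The
last assertion follows from the equation
$1-\sigma_{ijlm}(x)=\sigma_{mjli}(1-x)$, which holds by~\eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
For $a\in k^\times$ let $a'\in k'^\times$ denote a representative of $\chi(a)$.
Let $a$, $b$ and $a+b$ be non-zero. With $x=-b/a$ we have $a+b=a(1-x)$, so
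Lemma~\ref{lem:chi} gives $(a+b)'\equiv a'(1-\sigma(x))$ and
$\sigma(x)\equiv b'/a'$. Therefore
\begin{equation}\label{eq:add}
(a+b)'\in\mu'a'+\mu'b'.
\end{equation}
Let $Z\subseteq F$ be the ring of finite sums of roots of unity. Induction on
the number of terms, using~\eqref{eq:add} and omitting any partial sum which
vanishes, shows that $c'\in F'a'+F'b'$ for all $a,b\in k^\times$ and all
non-zero $c\in Za+Zb$. In particular $z'\in F'$ for $0\neq z\in Z$. Since $F$ is
the field of fractions of $Z$, we conclude that
\[
0\neq c\in Fa+Fb\quad\Longrightarrow\quad c'\in F'a'+F'b'.
\]
The same holds in the opposite direction. Hence $\chi$ induces a group
isomorphism
\[
\bar\chi\colon k^\times/F^\times\longrightarrow k'^\times/F'^\times,
\]
which is a collineation between the projective spaces of the $F$-vector space
$k$ and the $F'$-vector space $k'$.

We have $\dim_Fk\geq3$, since the abelian extension $F$ of $\QQ$ contains no
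cube root of $2$. The fundamental theorem of projective
geometry~\cite[Ch.~III]{Ba} states that a collineation between the projective
spaces of vector spaces of dimension at least three, finite or not, is induced
by a semilinear bijection, which is unique up to a scalar factor. Let
$s\colon k\ra k'$ be the semilinear bijection inducing $\bar\chi$ with $s(1)=1$.
For $a\in k^\times$ the semilinear maps $b\mapsto s(ab)$ and
$b\mapsto s(a)s(b)$ induce the same collineation and agree at $1$, so they are
equal. Thus $s$ is a field isomorphism.

Let $x\in k\setminus F$. By Lemma~\ref{lem:chi} there are $\alpha,\beta\in F'$
with $\sigma(x)=\alpha s(x)$ and $1-\sigma(x)=\beta(1-s(x))$. Adding these
equations gives $1=\beta+(\alpha-\beta)s(x)$. Since $s(x)\notin F'$, we get
$\alpha=\beta=1$. So $\sigma=s$ on $k\setminus F$. This set generates the group
$k^\times$. Hence $s$ is unique, and $s(x)$ represents $\chi(x)$ for all
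$x\in k^\times$. The two congruences now follow from Lemma~\ref{lem:chi}.
\end{proof}

\section{Subspace problems via perpendicular calculus}\label{sec:stars}

\emph{Let again $\Hh=\coh\XX$.} We now look for subcategories of $\Hh$ to which
Theorem~\ref{thm:subspace} applies.

\begin{definition}
An \emph{$n$-star} $(C;A_1,\dots,A_n)$ is a semibrick with $n+1$ elements such
that each $\{C,A_r\}$ is an edge and $\Ext^1(A_r,A_{r'})=0$ for all $r,r'$. We
call $C$ its \emph{centre} and the $A_r$ its \emph{leaves}.
\end{definition}

Let $\Xx$ be an $n$-star. Then $\filt(\Xx)$ is a hereditary length category. Its
Ext-quiver $Q$, which has an arrow $A\ra B$ whenever $\Ext^1(A,B)\neq0$, is a
star with $n$ arms of length one. So $\filt(\Xx)$ is equivalent to the category
of finite dimensional representations of $Q$. Under this equivalence, an
extension of two semisimple objects goes to the representation whose maps are
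the components of the extension class.

In a brick other than a leaf, the arrows ending at the centre act injectively,
and the arrows starting there act surjectively. We replace the former by their
images and the latter by their kernels. This identifies the bricks of
$\filt(\Xx)$ other than the leaves with the bricks of $\Sub_n(k)$, and it
preserves Hom-spaces.

\begin{lemma}\label{lem:star}
Let $\varphi$ be a brick correspondence between $\coh\XX$ and $\coh\XX'$, and
let $\Xx$ be an $n$-star. Then $\varphi\Xx$ is an $n$-star with the same quiver,
and $\varphi$ induces a brick correspondence between $\Sub_n(k)$ and
$\Sub_n(k')$ which fixes each $K_I$.
\end{lemma}

\begin{proof}
Everything but the last assertion follows from Lemmas~\ref{lem:filt}
and~\ref{lem:edge}. For a set $J$ of leaves, let $M_J$ be the brick whose
composition factors in $\filt(\Xx)$ are the centre and the members of $J$, each
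occurring once. The $M_J$ correspond to the $K_I$ by a rule which depends only
on $Q$. For a leaf $A\notin J$ the set $\{M_J,A\}$ is an edge with third brick
$M_{J\cup\{A\}}$. By induction on $|J|$ we get $\varphi M_J=M_{\varphi J}$.
\end{proof}

By (W4) we always have the $t$-star
\begin{equation}\label{eq:tstar}
\bigl(\Oo;\ \Oo(\vx_1)/\Oo,\dots,\Oo(\vx_t)/\Oo\bigr).
\end{equation}
For $t\leq4$ it has too few leaves. In this case we will use a simple sheaf as
the centre.

\begin{numb}\label{nr:reduction}
\emph{Let $k$ have characteristic zero, and let $\XX$ be wild with $t\leq4$.}
After renumbering, the weight sequence is termwise at least one of
\[
(2,2,2,3),\qquad(3,3,4),\qquad(2,4,5),\qquad(2,3,7).
\]
We lower the last entry of this minimal sequence by two, and call the result
$\mathbf q=(q_1,\dots,q_t)$. The line $\YY$ with weights $q_i$ at the points
$\lambda_i$ is domestic. It is the quotient of $\PP^1$ by a finite group
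$G\subseteq\mathrm{PGL}_2(k)$, and $\coh\YY$ is equivalent to the category
$\coh_G\PP^1$ of $G$-equivariant sheaves~\cite[5.8]{GL87}. Let $u\in\PP^1$ lie
over $\lambda_t$. Its stabilizer $G_u$ is cyclic of order $q_t$. From the
character tables one reads off that in each case $k[G/G_u]$ is the sum of
\emph{four} pairwise non-isomorphic irreducible representations
$\rho_0,\dots,\rho_3$:
\[
\begin{array}{c|c|c|c}
\mathbf q & G & [G:G_u] & \dim\rho_0,\dots,\dim\rho_3\\ \hline
(2,2,2,1) & \ZZ/2\times\ZZ/2 & 4 & 1,1,1,1\\
(3,3,2) & \mathfrak A_4 & 6 & 1,1,1,3\\
(2,4,3) & \mathfrak S_4 & 8 & 1,1,3,3\\
(2,3,5) & \mathfrak A_5 & 12 & 1,3,3,5
\end{array}
\]

Put $p=p_t$, and let $S_j$ $(j\in\ZZ/p)$ be the simple sheaves at $\lambda_t$,
numbered so that $\tau S_j=S_{j-1}$. Let $\Ee$ consist of
$S_2,\dots,S_{p-q_t+1}$, and of $p_i-q_i$ consecutive simple sheaves at
$\lambda_i$ for each $i<t$. Note that $S_2,S_3\in\Ee$. By reduction of
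weights~\cite[Sec.~9]{GL91}, the perpendicular category
\[
\Yy=\{E\in\Hh\mid\Hom(\Ee,E)=0=\Ext^1(\Ee,E)\}
\]
is equivalent to $\coh\YY$. It is closed under extensions, and its inclusion in
$\Hh$ is exact and preserves ranks and supports. By (W1), a vector bundle $N$
lies in $\Yy$ if and only if $\Hom(N,\tau\Ee)=0$.

The simple objects of $\Yy$ are the indecomposable sheaves of finite length
whose top is not in $\tau\Ee$, whose other composition factors are all in
$\tau\Ee$, and whose length is maximal subject to this. They are distinguished
by their tops. If $\Sigma$ is one of them and $S$ is its top, then (W3) gives
\begin{equation}\label{eq:top}
\Hom(N,\Sigma)\simeq\Hom(N,S)\qquad\text{for each vector bundle }N\in\Yy.
\end{equation}

We identify $\Yy$ with $\coh_G\PP^1$. After a twist by a line bundle we may
assume that the simple object with top $S_0$ is the structure sheaf of the orbit
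$Gu$. Let $N_u$ denote the fibre of $N$ at $u$. For vector bundles $N\in\Yy$ we
obtain natural isomorphisms
\begin{equation}\label{eq:fibre}
\Ext^1(S_1,N)\simeq\D\Hom(N,S_0)\simeq\D\Hom_{G_u}(N_u,k)\simeq(N_u)^{G_u}.
\end{equation}
\end{numb}

\begin{proposition}\label{prop:five}
In the situation of~\ref{nr:reduction}, put $N_i=\Oo_{\PP^1}\otimes\rho_i$. Then
\[
(S_1;\ N_0,N_1,N_2,N_3,S_2)
\]
is a $5$-star in $\Hh$.
\end{proposition}

\begin{proof}
By Schur's lemma and $H^1(\PP^1,\Oo)=0$, the $N_i$ form a semibrick with
$\Ext^1(N_i,N_j)=0$ for all $i,j$. Since $p\geq3$, the set $\{S_1,S_2\}$ is an
edge. From $S_2,S_3\in\Ee$ we get $\Hom(N_i,S_1)=\Hom(N_i,S_2)=0$ and
$\Ext^1(S_2,N_i)=0$. As $N_i$ is a vector bundle, we also have
$\Hom(S_j,N_i)=0=\Ext^1(N_i,S_j)$ for all $j$. Finally,
$\Ext^1(S_1,N_i)\simeq\rho_i^{G_u}$ by~\eqref{eq:fibre}, and this space is
one-dimensional by Frobenius reciprocity.
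\end{proof}

\section{The domestic and the tubular case}

\emph{In this section $\XX$ is domestic or tubular, and the characteristic is
arbitrary.} The Grothendieck group of $\Hh$, with its Euler form
$\langle-,-\rangle$, rank, degree and action of $\tau$, depends only on the
weights. By a \emph{positive root} we mean a class $x$ with
$\langle x,x\rangle=1$ which has positive rank, or rank zero and positive
degree.

We use the classification of coherent sheaves from~\cite{GL87,LM}. The
exceptional sheaves are determined by their classes. In the domestic case each
indecomposable vector bundle is stable and exceptional, and these bundles
correspond to the roots of positive rank. In the tubular case each
indecomposable is semistable. Those of a fixed slope form a family of pairwise
orthogonal tubes, with $t$ tubes of ranks $p_1,\dots,p_t$ and $|k|$ homogeneous
tubes. In both cases each positive root is the class of a unique indecomposable
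sheaf.

\begin{theorem}\label{thm:tame}
Let $\XX$ be domestic or tubular, and let $\XX'$ be any weighted projective line
over $k'$. Then $\Tilt\XX\simeq\Tilt\XX'$ if and only if $\XX$ and $\XX'$ have
the same weights and $|k|=|k'|$.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:lines}, and because there
are $|k|$ simple sheaves. Assume that they hold, and identify the two
Grothendieck groups. We construct a bijection $\varphi$ between the bricks which
preserves classes.

In the domestic case we match the indecomposable vector bundles by their
classes. In both cases it remains to treat the tubular families, one slope at a
time. The quasisimple objects in the non-homogeneous tubes correspond to those
positive roots which are not a sum of two non-zero classes of semistable sheaves
of that slope. These sums are described numerically, since such classes are
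sums of positive roots and of the class of a homogeneous quasisimple. So we can
match these quasisimples by their classes, compatibly with $\tau$. We extend the
matching to all bricks in their tubes by means of quasisocle and quasilength.
Each homogeneous tube contains exactly one brick, whose class depends only on
the slope. Between these bricks we choose any bijection.

Within a tube, $\varphi$ clearly preserves vanishing and non-vanishing of Hom.
If two bricks $A$, $B$ do not lie in the same tube, then at most one of
$\Hom(A,B)$ and $\Ext^1(A,B)=\D\Hom(B,\tau A)$ is non-zero. This follows from
semistability and the orthogonality of the tubes, since $\tau$ preserves slopes
in the tubular case and lowers finite slopes in the domestic case. So
$\Hom(A,B)\neq0$ if and only if $\langle A,B\rangle>0$. Hence $\varphi$ is a
brick correspondence. It matches the simple sheaves, and
Proposition~\ref{prop:corr} applies.
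\end{proof}

\section{The wild case}\label{sec:wild}

\emph{In this section $\XX$ is wild and $k$ has characteristic zero.} By now we
can recover the weights and the field, and it remains to find the weighted
points. We will do so by mapping the bricks $R_{ijlm}(x)$ of a star to a
suitable vector bundle. The following observation is used twice. Let
$\xi\colon0\ra N\ra R\ra Z\ra0$ be exact with $Z$ of finite length, and let $E$
be a vector bundle. Since $\Hom(Z,E)=0$, we have
\begin{equation}\label{eq:test}
\Hom(R,E)\simeq\{f\in\Hom(N,E)\mid f_*\xi=0\text{ in }\Ext^1(Z,E)\}.
\end{equation}

\subsection*{At least five weights}

\begin{lemma}\label{lem:test5}
Let $t\geq5$ and $x\neq0,1$. Regard $R=R_{ijlm}(x)$ as a sheaf by means of the
star~\eqref{eq:tstar}. Then $\Hom(R,\Oo(\vc))\neq0$ if and only if
$x=[\lambda_i,\lambda_j;\lambda_l,\lambda_m]$.
\end{lemma}

\begin{proof}
Put $A_r=\Oo(\vx_r)/\Oo$, and let $(V;V_1,\dots,V_t)$ be the system underlying
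$R$. There is an exact sequence
\[
0\ra V\otimes\Oo\ra R\ra\bigoplus_rV_r\otimes A_r\ra0
\]
whose class is given by the inclusions $V_r\subseteq V$. Let
$\Pi=\Hom(\Oo,\Oo(\vc))$, and let $\Pi_r\subseteq\Pi$ be the line of forms
vanishing at $\lambda_r$. For $0\neq h\in\Pi$, the kernel of $h_*$ on the
one-dimensional space $\Ext^1(A_r,\Oo)$ is $\Hom(A_r,\operatorname{Coker}h)$.
By (W4) it is non-zero exactly when $h\in\Pi_r$. So~\eqref{eq:test} identifies
$\Hom(R,\Oo(\vc))$ with the space of morphisms of systems
$(V;V_1,\dots,V_t)\ra(\Pi;\Pi_1,\dots,\Pi_t)$. The lines $\Pi_r$ have the same
cross-ratios as the points $\lambda_r$, and the claim follows
from~\eqref{eq:eigen}.
\end{proof}

\subsection*{Four weights}
Let $t=4$. We make the construction in~\ref{nr:reduction} explicit. Write
$\PP^1$ as the variety of lines in $U=k^2$, and let $G$ consist of
\[
g_0(v)=v,\qquad g_1(v)=-v,\qquad g_2(v)=1/v,\qquad g_3(v)=-1/v.
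\]
The function
\begin{equation}\label{eq:z}
z(v)=[g_0v,g_1v;g_2v,g_3v]=\Bigl(\frac{v^2-1}{v^2+1}\Bigr)^2
\end{equation}
is $G$-invariant of degree four, so it is a quotient map for $G$. It sends the
fixed points of $g_1,g_2,g_3$ to $1,0,\infty$. We choose the coordinate on $\XX$
with
\begin{equation}\label{eq:coord}
\lambda_1=1,\qquad\lambda_2=0,\qquad\lambda_3=\infty,
\end{equation}
and identify $\Yy$ with $\coh_G\PP^1$ along $z$. Then $z(u)=\lambda_4$.

The preimage of $G$ in $\mathrm{SL}(U)$ is the quaternion group. Lifts
$\tilde g_i$ of the $g_i$ form a basis of $\End(U)$, and $G$ acts on
$k\tilde g_i$ by conjugation through a character $\eps_i$. Here $\eps_0$ is
trivial, and $\eps_i$ has kernel $\{g_0,g_i\}$ for $i\neq0$. We take
$\rho_i=\eps_i$. The indecomposable vector bundles in $\Yy$ are the line bundles
$\Oo_{\PP^1}(2n)\otimes\eps_i$ and the bundles
\[
E_n=\Oo_{\PP^1}(2n+1)\otimes U\qquad(n\in\ZZ)
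\]
of rank two. All of them are bricks.

\begin{lemma}\label{lem:test4}
For $x\neq0,1$ let $R(x)$ be the brick with cross-ratio $x$ attached to the
leaves $N_0,N_1,N_2,N_3$ of the star in Proposition~\ref{prop:five}. Then
$\Hom(R(x),E_0)\neq0$ if and only if $x=\lambda_4$.
\end{lemma}

\begin{proof}
There is an exact sequence $0\ra\bigoplus N_i\ra R(x)\ra W\otimes S_1\ra0$.
By~\eqref{eq:fibre} its class is an embedding of the plane $W$ in
$\bigoplus(N_i)_u=k^4$. The kernels of the four coordinates on $W$ are distinct
lines with cross-ratio $x$.

Since $H^0(\PP^1,E_0)=\End(U)$, the space $\Hom(N_i,E_0)$ is spanned by the
morphism $f_i$ given by $\tilde g_i$. In the fibre $(E_0)_u\simeq U$ its image
is the line $g_i(u)$. Let $v_i$ be the image of the basis vector of $(N_i)_u$.
By~\eqref{eq:z} the four lines $kv_i$ are distinct and have cross-ratio
$\lambda_4$. By~\eqref{eq:test} and~\eqref{eq:fibre},
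\[
\Hom(R(x),E_0)\simeq\Bigl\{c\in k^4\Bigm|\sum_i c_iw_iv_i=0
\text{ for all }w\in W\Bigr\}.
\]

Let $c$ lie in this space, and suppose that $c_i=0$ for some $i$. For $j\neq i$
choose $0\neq w\in W$ with $w_j=0$. The other coordinates of $w$ are non-zero,
and the $v_l$ are pairwise independent. Hence $c_l=0$ for $l\neq i,j$. Varying
$j$, we get $c=0$.

So the space is non-zero if and only if, up to rescaling the coordinates, $W$ is
the space of linear relations between the $v_i$. We may assume that these
vectors are $(1,0)$, $(0,1)$, $(1,\lambda_4)$, $(1,1)$. The relations are then
the vectors
\[
(-a-b,\ -\lambda_4a-b,\ a,\ b)\qquad(a,b\in k).
\]
The four coordinates vanish for $b/a=-1,-\lambda_4,\infty,0$, and
$[-1,-\lambda_4;\infty,0]=\lambda_4$.
\end{proof}

Now let $\XX'$ be a second line in characteristic zero, and let $\varphi$ be as
in Proposition~\ref{prop:lines}. We perform the same construction for $\XX'$,
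with $S'_j=\varphi S_j$ and $\Ee'=\varphi\Ee$. Then $\varphi$ maps the
indecomposable vector bundles of $\Yy$ onto those of $\Yy'$, and the line
bundles onto the line bundles. Since $q_4=1$, we are free to twist the
identification of $\Yy'$ with $\coh_G\PP^1$ by any line bundle. So we may assume
$\varphi N_0=N'_0$.

\begin{lemma}\label{lem:fix}
With this normalization, $\varphi N_i=N'_i$ for all $i$, and
$\varphi E_0=E'_0$.
\end{lemma}

\begin{proof}
For $n\geq1$ the $kG$-module $S^{2n}U\oplus S^{2n-2}U$ is free, since each
$g_i\neq g_0$ has trace $(-1)^n+(-1)^{n-1}=0$ on it. For
$L=\Oo_{\PP^1}(2n)\otimes\eps_i$ it follows that
\[
\Hom(N_0,L)\oplus\Ext^1(L,N_0)\simeq
\bigl((S^{2n}U\oplus S^{2n-2}U)\otimes\eps_i\bigr)^G\neq0.
\]
For $n\leq-1$ the same holds with the roles of $N_0$ and $L$ exchanged. So
$N_1,N_2,N_3$ are the only line bundles in $\Yy$ which have neither morphisms
nor extensions with $N_0$, in either direction. The same is true in $\Yy'$.
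Hence $\varphi$ maps $\{N_1,N_2,N_3\}$ onto $\{N'_1,N'_2,N'_3\}$.

Let $1\leq i,j\leq3$. The bundles $N_0$ and $N_j$ have a common simple quotient
at $\lambda_i$ if and only if $\eps_j(g_i)=1$, that is, $j=i$.
By~\eqref{eq:top} it makes no difference whether we mean this in $\Yy$ or in
$\Hh$. So the property is preserved by $\varphi$, and $\varphi N_i=N'_i$.

Finally, $\varphi$ maps the set of all $E_n$ onto the set of all $E'_n$. The
modules $S^{2n+1}U\otimes U\simeq S^{2n+2}U\oplus S^{2n}U$ $(n\geq0)$ and
$\End(U)$ are free. Thus $\Hom(N_0,E_n)\neq0$ if and only if $n\geq0$, and
$\Hom(E_m,E_n)\neq0$ if and only if $m\leq n$. These conditions single
out $E_0$.
\end{proof}

\subsection*{The reconstruction theorem}

\begin{theorem}\label{thm:wild}
Let $\XX$ be a wild weighted projective line over an algebraically closed field
$k$ of characteristic zero. For a weighted projective line $\XX'$ over an
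algebraically closed field $k'$, the following statements are equivalent.
\begin{enumerate}
\item $\Tilt\XX\simeq\Tilt\XX'$ as posets.
\item $\coh\XX\simeq\coh\XX'$ as abelian categories.
\item $\XX$ and $\XX'$ are conjugate.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{prop:poset}.
Assume~(1). Let $\varphi$ be the brick correspondence from
Proposition~\ref{prop:corr}. By Proposition~\ref{prop:lines} we may assume
$p_i=p'_i$ for all $i$. We take the star~\eqref{eq:tstar} if $t\geq5$, and the
star of Proposition~\ref{prop:five} if $t\leq4$. Lemma~\ref{lem:star} and
Theorem~\ref{thm:subspace} yield a field isomorphism $s\colon k\ra k'$. In
particular, $k'$ has characteristic zero. Choose the coordinates on both lines
as in~\eqref{eq:coord}. For $t=3$ we are done.

Let $t\geq4$. For $i\neq3$ put $a_i=s(\lambda_i)$ and $b_i=\lambda'_i$. We claim
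that
\begin{equation}\label{eq:diff}
a_i-a_j\equiv b_i-b_j\qquad\text{for all distinct }i,j\neq3.
\end{equation}

If $t=4$, let $\sigma$ be the bijection attached to the leaves $N_0,\dots,N_3$.
Lemmas~\ref{lem:test4} and~\ref{lem:fix} give $\sigma(\lambda_4)=\lambda'_4$.
By Theorem~\ref{thm:subspace} we have $b_4\equiv a_4$ and $1-b_4\equiv1-a_4$,
which is~\eqref{eq:diff}.

If $t\geq5$, then $\varphi\Oo$ is a line bundle. Composing $\varphi$ with a
twist, we may assume $\varphi\Oo=\Oo$. By Proposition~\ref{prop:lines},
$\varphi$ then maps the star~\eqref{eq:tstar} of $\XX$ to that of $\XX'$, and
$\Oo(\vc)$ to $\Oo(\vc)$. Lemma~\ref{lem:test5} and Theorem~\ref{thm:subspace}
give
\[
[\lambda'_i,\lambda'_j;\lambda'_l,\lambda'_m]
=\sigma_{ijlm}\bigl([\lambda_i,\lambda_j;\lambda_l,\lambda_m]\bigr)
\equiv s\bigl([\lambda_i,\lambda_j;\lambda_l,\lambda_m]\bigr)
\]
for all distinct $i,j,l,m$. Now~\eqref{eq:diff} follows from
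\[
[\lambda_2,\lambda_3;\lambda_i,\lambda_1]=\lambda_i\quad(i\geq4),\qquad
[\lambda_i,\lambda_3;\lambda_j,\lambda_2]=\frac{\lambda_i-\lambda_j}{\lambda_i}
\quad(i,j\neq2,3).
\]

It remains to remove the roots of unity from~\eqref{eq:diff}. Embed the subfield
of $k'$ generated by the $a_i$ and $b_i$ in $\CC$. Then
$|a_i-a_j|=|b_i-b_j|$ for all $i,j\neq3$. So there is an isometry of the
euclidean plane which sends each $a_i$ to $b_i$. It fixes $0$ and $1$, hence it
is the identity or complex conjugation. In either case the tuples $(a_i)$ and
$(b_i)$ satisfy the same polynomial equations over $\QQ$. Since $k'$ is
algebraically closed, there is $\gamma\in\Aut(k')$ with $\gamma(a_i)=b_i$ for
all $i\neq3$. The isomorphism $\gamma s\colon k\ra k'$ sends each $\lambda_i$ to
$\lambda'_i$, which proves~(3).
\end{proof}

The proof also recovers Galois groups. In the next statement we regard
automorphisms of $\Tilt\XX$ as brick correspondences, by means of
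Propositions~\ref{prop:poset} and~\ref{prop:corr}.

\begin{corollary}
Let $k=\overline{\QQ}$, and let $\XX$ have $t\geq5$ weighted points, all of them
rational. Let $\Gamma$ be the group of automorphisms of $\Tilt\XX$ which fix
each member of the star~\eqref{eq:tstar}. Then the natural homomorphism
$\operatorname{Gal}(\overline{\QQ}/\QQ)\ra\Gamma$ has a left inverse.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:subspace} assigns to each $\varphi\in\Gamma$ an automorphism
$s$ of $k$. By the uniqueness of $s$, this is a group homomorphism. A field
automorphism $\gamma$ sends $R_{ijlm}(x)$ to $R_{ijlm}(\gamma x)$, so in this
case $s=\gamma$.
\end{proof}

\begin{example}\label{ex}
Let $k=\overline{\QQ}$, and let $\XX_{p,\lambda}$ have weight $2$ at
$0,1,\infty$ and weight $p$ at $\lambda$. For $p=2$ the lines are tubular. By
Theorem~\ref{thm:tame} all the posets $\Tilt\XX_{2,\lambda}$ are isomorphic, and
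the same poset occurs over $\overline{\mathbb F}_2$.

For $p\geq3$ the lines are wild. By Theorem~\ref{thm:wild} we have
$\Tilt\XX_{p,\lambda}\simeq\Tilt\XX_{p,\lambda'}$ if and only if $\lambda'$ is
Galois conjugate to one of
\[
\lambda,\quad\frac1\lambda,\quad1-\lambda,\quad\frac1{1-\lambda},\quad
\frac{\lambda}{\lambda-1},\quad\frac{\lambda-1}{\lambda}.
\]
In particular, the values $\lambda=2,3,4,\dots$ give pairwise non-isomorphic
posets.
\end{example}

\end{document}
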